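\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\P{{\mathbb P}}
\def\Q{{\mathbb Q}}
\def\F{{\mathbb F}}
\def\D{{\mathbb D}}
\def\O{{\mathcal O}}
\def\W{{\mathcal W}}
\def\T{{\mathcal T}}
\def\sL{{\mathsf L}}
\def\sR{{\mathsf R}}

\begin{document}

\title[Horikawa surfaces with T-singularities]{A short proof of the classification of Horikawa surfaces with T-singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

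\begin{abstract}
We give a short and elementary proof of the classification, due to Monreal, Negrete and Urz\'ua, of the singular projective surfaces with only non-Du Val T-singularities, big and nef canonical class, and $K^2=2p_g-4$. Nefness orders the T-chains that lie along a chain of curves, so the recursion that generates T-chains can be undone on all of them at once. This takes the place of the theory of P-resolutions. We also reprove that for $p_g\geq 4$ only the Lee--Park examples can be smoothed. The argument uses the tricanonical map and does not need the list of singularities.
\end{abstract}

\maketitle

\section{Introduction}\label{s0}

By Noether's inequality, a minimal nonsingular complex projective surface of general type has $K^2\geq 2p_g-4$. The surfaces attaining equality are the \textit{Horikawa surfaces}. Horikawa \cite{H76} showed that their moduli space is connected unless $K^2=8h$, when it has two components. For $h\geq 2$ one of these consists of double covers of $\F_{2h+2}$, and we call it the \textit{special component}. He asked whether the two components carry the same smooth structure when $h$ is even, and a positive answer was recently announced in \cite{AK26}. By a theorem of Manetti \cite{M01}, such an answer would also follow from a common degeneration with only T-singularities in the Koll\'ar--Shepherd-Barron--Alexeev (KSBA) moduli space. This led Monreal, Negrete and Urz\'ua \cite{MNU24} to classify the candidates for such a degeneration. The aim of this paper is a short proof of their classification.

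A non-Du Val \textit{T-singularity} is a cyclic quotient singularity $\frac{1}{dn^2}(1,dna-1)$ with $n\geq2$ and $\gcd(n,a)=1$. The exceptional divisor of its minimal resolution is a \textit{T-chain}, and a \textit{Wahl chain} if $d=1$. We write $[e_1,\ldots,e_\ell]$ for a chain of smooth rational curves with self-intersections $-e_i$, and $\overline B$ for the reverse of a chain $B$. A run of $m$ twos is written $2^m$, with the convention
$$[\ldots,a,2^{-1},b,\ldots]=[\ldots,a+b-2,\ldots].$$
By \cite[Proposition 3.11]{KSB88}, the T-chains with a given $d\geq 1$ are the chains obtained from $[3,2^{d-2},3]$ by iterating
$$\sL[e_1,\ldots,e_\ell]=[2,e_1,\ldots,e_\ell+1],\qquad \sR[e_1,\ldots,e_\ell]=[e_1+1,\ldots,e_\ell,2].$$

Throughout, $W$ is a singular projective surface with only non-Du Val T-singularities and with $K_W$ big and nef. A KSBA surface with only T-singularities, not all Du Val, takes this form once its Du Val points are resolved. Let $\phi\colon X\to W$ be the minimal resolution, $C$ its reduced exceptional divisor, and $\pi\colon X\to S$ the morphism to a minimal model. We put $p_g=p_g(W)=p_g(S)$.

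\begin{example}[\cite{FS97,LP11}]\label{leepark}
Suppose that $X=S$ is elliptic over $\P^1$ with $p_g\geq3$, and that $C$ consists of two chains $[p_g+1,2^{p_g-3}]$, each starting with a section. Then $K_W^2=2p_g-4$, and $W$ is called a \textit{Lee--Park example}.
\end{example}

\begin{definition}[\cite{MNU24}]
The surface $W$ is \textit{small} if $S$ has Kodaira dimension $1$ and the horizontal part of $\pi(C)$ is a single section of the elliptic fibration $S\to\P^1$.
\end{definition}

\begin{theorem}[Theorem \ref{classH}]\label{main1}
If $K_W^2=2p_g-4$, then $W$ is a Lee--Park example or a small surface. The small ones form exactly $3$ explicit families when $p_g=3$, exactly $9$ when $p_g=4$, and exactly $8$ for each $p_g\geq5$.
\end{theorem}

This is \cite[Theorems 1.4 and 4.3]{MNU24}. We obtain the same lists of singularities, with a slightly better bound on their number, and we construct a surface in every family. On the way we recover the building blocks of all small surfaces (Theorem \ref{classS}). The second theorem concerns smoothings.

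\begin{theorem}[Theorem \ref{smooth}]\label{main2}
For $p_g\geq4$, a KSBA limit of Horikawa surfaces with only T-singularities, not all Du Val, is the canonical model of a Lee--Park example. If $K^2=8h\geq16$, it is not a limit of surfaces in the special component.
\end{theorem}

For $p_g\geq10$ this is \cite[Theorem 5.12]{MNU24}. The range $p_g\geq4$ is due to Akaike, Enokizono, Hattori and Koto \cite{AEHK25}. Both papers study involutions on the classified surfaces. We use only the definition of a small surface: its involution acts by a scalar on $H^0(3K)$, whereas $|3K|$ is birational on the nearby Horikawa surfaces.

The proof of Theorem \ref{main1} in \cite{MNU24} rests on the classification of exceptional divisors in \cite{FRU23}, on log Chern numbers, and on eleven lists of P-resolutions computed with the theory of Christophersen and Stevens. The independent proof in \cite{AEHK25}, which also covers $\Q$-Gorenstein smoothable log canonical singularities, goes through a log Noether inequality and an analysis of extended T-chains. Our proof uses only the recursion above, standard surface theory \cite{BHPV04}, and Artin's contraction criterion \cite{A62}. It has two ingredients.
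\begin{itemize}
\item[\textbf{(I)}] An integer attached to each surface between $S$ and $X$ cannot decrease under a blow-up (Proposition \ref{phi}). This bounds the horizontal part of $\pi(C)$ and computes $K_W^2$.
\item[\textbf{(II)}] When T-chains are joined end to end by $(-1)$-curves, nefness says that their first log discrepancies do not increase. So the chains of the form $\sL T$ come first and those of the form $\sR T$ come last, and we can strip these letters off simultaneously (Proposition \ref{rules}).
\end{itemize}

The plan of the classification and the names of the building blocks come from \cite{MNU24}. The inequality in (I) is a variant of \cite[Corollary 2.4]{MNU24}. The chains in (II) are closely related to the extended T-chains of \cite[Appendix C]{AEHK25}. The word ``train'' is, as we recall, theirs, and we claim no priority for Proposition \ref{rules} itself. The configurations in Lemma \ref{fibers} go back to Kawamata \cite[Theorem 4.2]{K92}; see also \cite[Figure 1]{CU26}.

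\tableofcontents

\section{An inequality for the exceptional divisor}\label{s1}

Write $\phi^*K_W=K_X+\Delta$ with $\Delta=\sum(1-\alpha_i)C_i$. By adjunction, the log discrepancies $\alpha_i$ along a T-chain $T=[e_1,\ldots,e_\ell]$ are the unique solution of
\begin{equation}\label{rec}
e_i\alpha_i=\alpha_{i-1}+\alpha_{i+1},\qquad \alpha_0=\alpha_{\ell+1}=1.
\end{equation}
Put $x(T)=\alpha_1$. The following facts are well known.

\begin{lemma}\label{discr}
We have $0<\alpha_i<1$ for $1\le i\le\ell$, $\alpha_\ell=1-x(T)$, and $\sum_i(e_i-2)\alpha_i=1$. Moreover
$$x([3,2^{d-2},3])=\frac12,\qquad x(\sL T)=\frac1{2-x(T)}>\frac12,\qquad x(\sR T)=\frac{x(T)}{1+x(T)}<\frac12 .$$
\end{lemma}

\begin{proof}
For $[3,2^{d-2},3]$ every $\alpha_i$ is $\frac12$. If $\alpha_1+\alpha_\ell=1$, then $(\alpha_1,\ldots,\alpha_\ell,1)/(1+\alpha_1)$ solves \eqref{rec} for $\sR T$, and $\sL$ is symmetric. Induction gives everything except the sum, which we get by adding up the equations \eqref{rec}.
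\end{proof}

A \textit{model} is a smooth surface $Y$ through which $\pi\colon X\to S$ factors birationally. Let $C_Y$ and $\Delta_Y$ be the push-forwards of the divisors $C$ and $\Delta$. Then $H_Y=K_Y+\Delta_Y$ is nef and big, being the push-forward of $\phi^*K_W$. A point $P\in Y$ is a \textit{center} if $X\to Y$ is not an isomorphism over $P$. The blow-up of a center is again a model. A curve keeps its name on all models.

\begin{lemma}\label{center}
Every center is a singular point of $C_Y$. In particular $\pi(C)=C_S\neq\emptyset$.
\end{lemma}

\begin{proof}
Let $E\subset Y'$ be the exceptional curve over the center $P$, and let $\delta\geq0$ be its coefficient in $\Delta_{Y'}$. Then $0\leq H_{Y'}\cdot E=\operatorname{mult}_P\Delta_Y-1-\delta$. The coefficients of $\Delta_Y$ are less than $1$, so $\operatorname{mult}_PC_Y\geq2$.
\end{proof}

\begin{proposition}\label{phi}
Let $\Phi(Y)=K_Y\cdot(K_Y+C_Y)-b_0(C_Y)$, where $b_0$ counts connected components. Then $\Phi(X)=K_W^2$. Let $Y'\to Y$ blow up a center of multiplicity $\mu$ on $C_Y$, with exceptional curve $E$. Then
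$$\Phi(Y')-\Phi(Y)=\begin{cases}\mu-2&\text{if }E\subset C_{Y'},\\ \mu-1-\big(b_0(C_{Y'})-b_0(C_Y)\big)&\text{otherwise},\end{cases}$$
and this number is nonnegative. Hence $K_W^2\geq\Phi(S)$.
\end{proposition}

\begin{proof}
We have $K_W^2=K_X\cdot(K_X+\Delta)$, and $K_X\cdot(C-\Delta)=b_0(C)$ by the sum in Lemma \ref{discr}. The divisor $C_{Y'}$ is the pull-back of $C_Y$ minus $\nu E$, with $\nu=\mu-1$ in the first case and $\nu=\mu$ in the second. So $K\cdot(K+C)$ grows by $\nu-1$. In the first case $b_0$ does not change, and $\mu\geq2$. In the second case $b_0$ grows by at most $\mu-1$.
\end{proof}

\begin{lemma}\label{horizontal}
If $\kappa(S)\geq1$, then $K_S\cdot G>0$ for every connected component $G$ of $C_S$.
\end{lemma}

\begin{proof}
Suppose that $K_S\cdot G=0$. Then $G$ is negative definite. For $\kappa(S)=2$ this is the Hodge index theorem. For $\kappa(S)=1$ the curve $G$ lies in a fiber. It does not fill that fiber, because $H_S$ is big and so $C_S$ has a horizontal component. The part $\Delta_G$ of $\Delta_S$ supported on $G$ now satisfies $H_S\cdot\Delta_G=\Delta_G^2<0$, against nefness.
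\end{proof}

\begin{corollary}\label{low}
Let $K_W^2\leq2p_g-4$. Then $S$ is elliptic over $\P^1$ and $q(S)=0$. Either $W$ is small, or $C_S$ has two connected components and the horizontal part of each is a section.
\end{corollary}

\begin{proof}
As $K_W^2>0$, we have $p_g\geq3$ and $\kappa(S)\geq1$. The divisor $H_X-\pi^*K_S$ is effective, so Lemma \ref{horizontal} gives
$$K_W^2\geq H_X\cdot\pi^*K_S=K_S^2+K_S\cdot\Delta_S>K_S^2.$$
Noether's inequality therefore excludes $\kappa(S)=2$. So $S$ is elliptic, and its base is $\P^1$ because $C_S$ contains a horizontal rational curve. Let $F$ be a fiber. By the canonical bundle formula $\chi(\O_S)=p_g+1$, and $K_S\equiv\lambda F$ with $\lambda\geq p_g-1$. Lemma \ref{horizontal} gives $b_0(C_S)\leq C_S\cdot F$. Hence
$$2(p_g-2)\geq\Phi(S)\geq(p_g-1)\,C_S\cdot F-b_0(C_S)\geq(p_g-2)\,C_S\cdot F .$$
Thus $C_S\cdot F=1$, or $C_S\cdot F=b_0(C_S)=2$.
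\end{proof}

\section{Trains of T-chains}\label{s2}

\subsection{The four rules}

\begin{definition}
A \textit{train} $\T=T_1*\cdots*T_l$ is a chain $[T_1,1,T_2,1,\ldots,1,T_l]$, where $l\geq1$ and the $T_i$ are T-chains with $x(T_1)\geq\cdots\geq x(T_l)$. Its $(-1)$-curves are its \textit{joints}. The train lies \textit{over} a chain $B$ if all entries of $B$ are at least $2$ and $\T$ is obtained from $B$ by successive blow-ups of nodes.
\end{definition}

A train lies over at most one $B$, since blowing up a node preserves the value of the Hirzebruch--Jung continued fraction. The reverse of a train is a train.

\begin{lemma}\label{train}
Let $G$ be a connected component of $C_Y$.
\begin{itemize}
\item[(1)] If $G$ is a chain with all entries at least $2$, then its preimage in $X$ is a train over $G$.
\item[(2)] $G$ is not a negative definite cycle of rational curves. (A nodal rational curve counts as a cycle.)
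\end{itemize}
\end{lemma}

\begin{proof}
In both cases only nodes are blown up, by Lemma \ref{center}. By the same lemma, an exceptional curve outside $C$ contains no further center. So the preimage $G'$ is a chain, or a cycle, of T-chains separated by single $(-1)$-curves. The $(-1)$-curve $E$ between $T_i$ and $T_{i+1}$ satisfies
$$0\leq H_X\cdot E=-1+x(T_i)+\big(1-x(T_{i+1})\big)=x(T_i)-x(T_{i+1}).$$
This proves (1). Around a cycle these differences add up to $0$, so $H_X$ has degree $0$ on every component of $G'$. The same holds for $K_X+G'$. Hence $(G'-\Delta_{G'})^2=0$, where $\Delta_{G'}$ is the part of $\Delta$ supported on $G'$. So neither $G'$ nor $G$ is negative definite.
\end{proof}

We let $\sL$ and $\sR$ act on a train by acting on each $T_i$. We write $dT=T*\cdots*T$ with $d\geq0$ factors. We identify the T-chain obtained from $[3,2^{d-2},3]$ by a word in $\sL,\sR$ with $dT$, where $T$ is obtained from $[4]$ by the same word. This is the passage to the M-resolution \cite{BC94}, and the lists in \cite{MNU24} follow the same convention. Let $w(\T)$ be the resulting number of Wahl chains in $\T$.

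\begin{proposition}\label{rules}
Every train $\T$ lies over a chain $B=[b_1,\ldots,b_\ell]$, and
\begin{equation}\label{count}
\textstyle\sum_i(b_i-3)=2-w(\T).
\end{equation}
The two ends of $B$ decide which of the following rules holds:
$$\begin{array}{llll}
\textup{(0)}& b_1,b_\ell\geq3: & B=[3,2^{d-2},3], & \T=d[4];\\[2pt]
\textup{(R)}& b_1\geq3,\ b_\ell=2: & B=\sR[2^d,B'], & \T=d[4]*\sR\T';\\[2pt]
\textup{(L)}& b_1=2,\ b_\ell\geq3: & B=\sL[B',2^d], & \T=\sL\T'*d[4];\\[2pt]
\textup{(LR)}& b_1=b_\ell=2: & B=[2,B',2^d,B'',2],\quad & \T=\sL\T'*d[4]*\sR\T''.
\end{array}$$
Here $\T'$ and $\T''$ are trains over $B'$ and $B''$, and $d\geq0$, with $d\geq1$ in \textup{(0)}. Conversely, each of these formulas produces a train over $B$.
\end{proposition}

\begin{proof}
Sort the $T_i$ according to whether $x(T_i)$ is greater than, equal to, or less than $\frac12$. The functions $1/(2-x)$ and $x/(1+x)$ are increasing. So by Lemma \ref{discr} the trains are exactly the nonempty expressions $\sL\T'*d[4]*\sR\T''$, where $\T'$ and $\T''$ are shorter trains or are absent. By induction they lie over chains $B'$ and $B''$.

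Contracting a joint of $\sR\T''$ changes $[\ldots,e,2,1,e'+1,\ldots]$ into $[\ldots,e,1,e',\ldots]$. After doing this at every joint, we are left with the chain $\T''$ with its first entry raised by one and a $2$ appended. This contracts to $\sR B''$. In the same way $\sL\T'$ contracts to $\sL B'$, and the middle part contracts to $[3,2^{d-2},3]$. Contracting the remaining joints, at most two, gives the four forms of $B$, which are distinguished by their ends.

Finally, $\sum(e_i-3)$ is unchanged by $\sL$, by $\sR$, and by blowing up a node. It equals $2-d$ on $[3,2^{d-2},3]$ and $-2$ on a joint. This gives \eqref{count}.
\end{proof}

Call $\sum(b_i-2)$ the \textit{excess} of $B$. By the rules, a chain carrying a train has excess at least $2$, and exactly $2$ in case (0). In (LR) we call $B'$ and $B''$ the \textit{halves}. Each has excess at least $2$, so:
\begin{equation}\label{nosplit}
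\text{(LR) is impossible if deleting one entry of $B$ leaves excess at most $1$.}
\end{equation}

Put $U_e=[e,2^{e-4}]=\sR^{e-4}[4]$ for $e\geq4$. For $n\geq1$ and $k\geq2$ put
$$A(n,k)=[k+1,2^{n-2},3,2^{k-2}]=nU_{k+2}.$$
A \textit{stub} is a chain $[k+1,2^{n-2},3,2^j]$ with $1\leq j\leq k-2$.

\begin{lemma}\label{short}
Let $e,f,r\geq3$, $n\geq1$ and $i,j\geq0$.
\begin{itemize}
\item[(1)] If $[2^i,e,2^j]$ carries a train, then it is $U_e$ or $\overline{U_e}$, and the train is the chain itself.
\item[(2)] The trains over $[f,2^{n-2},e,2^j]$ are
\begin{itemize}
\item[(a)] $(n-1)U_{f+1}*U_{e+f-2}$, with $j=e+f-6$;
\item[(b)] $(n+3-e)U_{f+1}*[f,2^{e-5},e,2^{f-2}]$, with $j=f-2$ and $5\leq e\leq n+3$.
\end{itemize}
\item[(3)] The trains over $[f,e,2^{n-2},3,2^j]$ are
\begin{itemize}
\item[(a)] $U_{f+1}*nU_{e+f-1}$, with $j=e+f-5$;
\item[(b)] $[f,e,2^{e-5},3,2^{f-2}]*(n+3-e)U_{f+2}$, with $j=f-2$ and $4\leq e\leq n+3$.
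\end{itemize}
\item[(4)] Let $A$ be a stub. Let $A'$ be a stub, or $[2^i]$ or $[3,2^i]$ with $i\geq1$. Then $[\overline{A'},r,A]$ carries no train.
\end{itemize}
\end{lemma}

\begin{proof}
(1) By \eqref{nosplit} and symmetry we may assume $i=0$. Then (R) applies $j$ times, always with $d=0$, and leads to $[e-j]$. By (0) this is $[4]$.

(2) For $n=1$ this is (1), so let $n\geq2$. If $f\geq4$, only (R) with $d=0$ can apply, and it lowers $f$ and $j$ by one. So we may assume $f=3$. If $j=0$, rule (0) gives $e=3$, which is (a). If $j\geq1$, rule (R) leads to $[2^{n-1-d},e,2^{j-1}]$. The two alternatives in (1) give (a) and (b), and they coincide when $e=4$.

(3) As before we may assume $f=3$. The excess is at least $3$, so (R) applies, with $d\leq1$. If $d=1$, it leads to $[e,2^{n-2},3,2^{j-1}]$, and (2) gives (a). If $d=0$, it leads to $[2,e,2^{n-2},3,2^{j-1}]$, and $j=1$ by \eqref{nosplit}. Then (L) leads to $[e,2^{n-1-d'}]$ for some $d'\geq 0$, and (1) gives (b).

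(4) Rule (LR) would apply. The half that avoids the entry $r$ has excess at least $2$. So, up to reversal, it is a stub without its last entry. It therefore ends in fewer than $k-2$ twos, against (2) with $(f,e)=(k+1,3)$.
\end{proof}

\subsection{Cuts}

Let $Z$ be a component of $C_Y$, and consider a branch of $Z$ at a node of $C_Y$. Let $Z'$ be the component through the other branch. Blow up the node, and then $j\geq0$ further points infinitely near to it along the chosen branch. We say that $Z$ is \textit{cut} from $Z'$ \textit{with length $j$} if the result is a model on which the first $j$ exceptional curves belong to $C$ and the last one does not.

A cut lowers $Z^2$ by $j+1$, lowers $Z'^2$ by $1$, and attaches a tail $[2^j]$ to $Z'$. If $Z=Z'$, the total drop is $j+4$. The last exceptional curve joins $Z$ to the end of the tail, or to $Z'$ when $j=0$.

\begin{lemma}\label{cut}
The curve $Z$ is cut along all but at most two of its branches at nodes of $C_Y$.
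\end{lemma}

\begin{proof}
Blow up the point on a given branch for as long as it is a center. If there is no cut, all these exceptional curves belong to $C$, so on $X$ the branch passes through a node of $C$. A curve in a chain contains at most two nodes.
\end{proof}

\begin{lemma}\label{tree}
Let $\Gamma$ be a component of $C_Y$. Let $G$ be a connected component of $C_Y-\Gamma$ which is a normal crossing tree of $(-2)$-curves, with $G\cdot\Gamma=1$. Then $G$ is a chain meeting $\Gamma$ at one end, and $\Gamma$ is not cut from it.
\end{lemma}

\begin{proof}
On any model, call a connected component of $C_Y$ \textit{bad} if it is a normal crossing tree of smooth rational curves, all of them $(-2)$-curves except one, and this one either is a $(-3)$-curve, or has self-intersection less than $-3$ and at least two neighbors.

A bad component is not a chain, by Lemmas \ref{train} and \ref{short}(1). So it contains a curve with at least three neighbors, which is cut from one of them. Of the two resulting pieces, the one that avoids the distinguished curve is again bad. This gives an infinite sequence of blow-ups between $X$ and $S$. Hence bad components do not exist.

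If a curve of $G$ had three neighbors in $C_Y$, it would be cut from one of them, and the piece avoiding $\Gamma$ would be bad. A cut of $\Gamma$ from $G$ would also leave a bad piece.
\end{proof}

\begin{corollary}\label{dichotomy}
If $K_W^2\leq2p_g-4$, then $W$ is small or a Lee--Park example.
\end{corollary}

\begin{proof}
Consider the second case of Corollary \ref{low}. No fiber lies in $C_S$, since it would join the two sections. So each connected component is a section, of self-intersection $-(p_g+1)$, with trees of $(-2)$-curves attached. By Lemmas \ref{tree} and \ref{cut} it is a chain $[2^i,p_g+1,2^j]$. By Lemma \ref{short}(1) it is $U_{p_g+1}$ up to reversal, and it contains no center. Thus $X=S$.
\end{proof}

\section{Small surfaces}\label{s3}

Let $W$ be small, with section $\Gamma\subset C_S$. Then $p_g\geq2$, $K_S\sim(p_g-1)F$, and $\Gamma^2=-(p_g+1)$ on $S$. The curve $C_S$ is connected by Lemma \ref{horizontal}. We shall reach a model on which $C_Y$ is a disjoint union of chains, and then apply the four rules.

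\subsection{Arms}

A fiber is \textit{complete} if it is contained in $C_S$. By Lemma \ref{tree}, the components of $C_S$ in any other fiber form a chain $[2^i]$, $i\geq0$, meeting $\Gamma$ at one end. We call this a \textit{short arm}. By the same lemma, no complete fiber has type $I_n^*$, $II^*$, $III^*$ or $IV^*$.

\begin{lemma}\label{fibers}
Let $F$ be a complete fiber. Blow-ups over the singular points of $F$ lead to a model $Y$ on which the part of $C_Y$ over $F$ consists of a \emph{long arm} $A(n,k)$, whose first curve meets $\Gamma$, and possibly a detached T-chain. The possibilities are:
$$\begin{array}{ll}
I_n:& A(n,k);\\
II:& A(1,2);\quad A(1,3);\quad A(1,4)\text{ and }[4];\quad A(1,5)\text{ and }[3,5,2];\\
III:& A(2,2);\quad A(2,3)\text{ and }U_5;\quad A(1,3)\text{ and }2U_5;\\
IV:& A(3,2)\text{ and }U_4;\quad A(1,2)\text{ and }3U_4.
\end{array}$$
\end{lemma}

\begin{proof}
Let $\Theta$ be the component of $F$ that meets $\Gamma$. If $F=I_n$, then three branches of $\Theta$ pass through nodes of $C_S$, so $\Theta$ is cut along one of them. A cut from $\Gamma$ would leave a negative definite cycle, against Lemma \ref{train}(2). A cut of length $k-2$ at a node of $F$ turns $F$ into $A(n,k)$.

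In the other three cases, $C_Y$ has a singular point that is not a node. Such a point is a center, and we blow up until there is none. If an exceptional curve outside $C$ appears before a triple point does, we stop with the arm $[4]$ or $[5,2]$ for $II$, or $[3,3]$ for $III$. Otherwise we reach a $(-1)$-curve $Z$ meeting three disjoint curves $\Theta,\Theta',\Theta''$ of $C_Y$. Their self-intersections are $-c,-c',-c''$, where
$$(c,c',c'')=(6,3,2),\ (4,4,2),\ (3,3,3)\qquad\text{for }II,\ III,\ IV.$$
Neither $[2]$ nor $[3]$ carries a train, so $Z\subset C_Y$. Hence $Z$ is cut from one of the three curves, with some length $j$.

Suppose that this curve is not $\Theta$. It is not a $(-2)$-curve, since $[3,2^j]$ carries no train. So we may assume that it is $\Theta'$. The detached chain is $[c'+1,2^j]$, and $j=c'-3$ by Lemma \ref{short}(1). The arm $[c,c'-1,c'']$ is then $A(1,4)$, $A(2,3)$ or $A(3,2)$.

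Suppose that the curve is $\Theta$. The arm is $[c+1,2^j]$ and the detached chain is $[c',j+2,c'']$. Rule (0) and Lemma \ref{short}(1),(2) give $j=0$ for $IV$, $j=1$ for $III$, and $j\in\{2,3\}$ for $II$. It remains to exclude $j=2$. In that case the train over $[3,4,2]$ is $[4]*[5,2]$, so $Z$ has coefficient $\frac23$ in $\Delta$. Let $\delta_0,\delta_1,\delta_2$ be the coefficients along the arm $[7,2,2]$. Nefness of $H_Y$ on its $(-2)$-curves gives $2\delta_1\leq\delta_0+\delta_2$ and $2\delta_2\leq\delta_1$. Thus $3\delta_2\leq\delta_0<1$. The last curve $E$ of the cut has $H_Y\cdot E=-1+\frac23+\delta_2<0$, a contradiction.
\end{proof}

We apply the lemma to every complete fiber. Now $\Gamma$ has only arms attached to it, and we carry out every cut of $\Gamma$. Short arms are never cut off, by Lemma \ref{tree}. A long arm that is cut off is called a FIB.

\begin{lemma}\label{fib}
A FIB is an arm $A(n,2)$, the cut has length $1$, and the train over the detached chain is $[2,5]*(n-1)[4]$.
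\end{lemma}

\begin{proof}
A cut of length $i$ detaches $[2^i,k+2,2^{n-2},3,2^{k-2}]$. Lemma \ref{short}(2) excludes $i=0$, and then \eqref{nosplit} gives $k=2$. Now apply Lemma \ref{short}(2) to the reversed chain $[3,2^{n-2},4,2^i]$.
\end{proof}

Let $s$ be the number of FIBs. By Lemma \ref{cut} at most two arms remain. So $\Gamma$ now lies in a chain
$$B=[\overline{A'},r,A],\qquad r=-\Gamma^2=p_g+1+2s\geq3,$$
where $A'$ and $A$ are arms, possibly empty. The train $\T$ over $B$ is the \textit{building block} of $W$. No joint of $\T$ meets $\Gamma$, since this would be a further cut.

\subsection{List of building blocks}

\begin{proposition}\label{blocks}
Up to reversal, the building block appears in the following table, or is obtained from a row by lengthening long arms. Lengthening $A(n,k)$ to $A(n+u,k)$ appends $uU_{k+2}$ at that end of the train.
{\small
$$\begin{array}{l|c|c|c|l}
 & r & A' & A & \T\\ \hline
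\textup{S0F}&\geq4&\emptyset&[2^{r-4}]&[r,2^{r-4}]\\ \hline
\textup{S1F.2}&\geq3&\emptyset&A(r-2,r)&[r,r+1,2^{r-4},3,2^{r-2}]\\
\textup{S1F.3}&5&[2,2]&A(1,2)&[2,2,5,4]\\
\textup{S1F.4}&\geq3&[2]&A(r-2,2)&[2,r,3,2^{r-4},3]\\ \hline
\textup{S2F.1}&4&A(2,2)&A(3,3)&[3,3,5,3,2]*[3,6,2,3,2]\\
\textup{S2F.2}&4&A(4,2)&A(1,3)&[3,2,2,7,2]*[3,2,2,5,5,2]\\
\textup{S2F.3}&5&A(4,2)&A(1,3)&[3,2,2,3,5,5,2]\\
\textup{S2F.4}&\geq3&A(r+1,2)&A(1,3)&[3,2^{r-1},3,r+3,2]*[3,2,6,2]\\
\textup{S2F.5}&\geq3&A(r,2)&A(2,3)&[3,2^{r-2},3,r+2,2]*[3,5,3,2]\\
\textup{S2F.6}&\geq3&A(2,2)&A(r,3)&[3,5,2]*[3,r+2,2^{r-3},3,2]*[3,r+3,2^{r-2},3,2]\\
\textup{S2F.7}&\geq3&A(1,2)&A(r-1,4)&[4,r,5,2^{r-3},3,2,2]\\
\textup{S2F.8}&\geq3&A(1,2)&A(r,4)&[4,r+1,2^{r-4},3,2,2]*[4,r+3,2^{r-2},3,2,2]\\
\textup{S2F.9}&3&A(2,2)&A(2,3)&[3,3,3,4,3,2]
\end{array}$$}
\end{proposition}

The block S1F.1 of \cite{MNU24} is the case $r=3$ of S1F.2.

\begin{proof}
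The labels (1)--(4) refer to Lemma \ref{short}. In each case the train is recovered by reading the rules backwards.

\smallskip\noindent\textit{No long arm.} Here (1) gives S0F.

\smallskip\noindent\textit{One long arm.} Let $B=[2^i,r,A(n,k)]$. If $i=0$, apply (3) with $(f,e,j)=(r,k+1,k-2)$. Case (a) would need $r=2$, and (b) gives $k=r$ and S1F.2.

If $i\geq1$, then $k=2$ by (4), and (L) leads to $[2^{i-1},r,3,2^m]$ with $m=n-1-d$. For $i=1$, (2) gives $m=r-3$ and S1F.4. For $i\geq2$ we have $m=0$ by \eqref{nosplit}, and we apply (2) to $[3,r,2^{i-1}]$. Case (b) gives S1F.3. Case (a) gives $\T=[2^{r-2},r+2]*[2,5]*d[4]$. This is excluded because $\Gamma$, the entry $r+2$, meets a joint.

\smallskip\noindent\textit{Two long arms.} Let $A'=A(n',k')$ and $A=A(n,k)$ with $k'\leq k$. Then $k'=2$ by (4), and $k\geq3$ by rule (0). Rule (R) gives $\T=u[4]*\sR\T_1$, where $\T_1$ lies over
$$[2^m,3,r,k+1,2^{n-2},3,2^{k-3}],\qquad m=n'-1-u.$$

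Suppose that $k\geq4$. Then $m=0$ by (4), and (R) leads to $[2^{1-d},r,k+1,2^{n-2},3,2^{k-4}]$ with $d\leq1$.
\begin{itemize}
\item If $d=1$, then (3) gives $k=r+2$ and $\T=u[4]*[5,2]*[r+2,r+3,\ldots]*\cdots$. Again $\Gamma$, the entry $r+2$, meets a joint.
\item If $d=0$, then $k=4$ by (4), and (L) leads to $[r,5,2^{n-1-v}]$ for some $v\geq0$. Now (2a) gives S2F.8 and (2b) gives S2F.7.
\end{itemize}

Suppose that $k=3$. Then $m\geq1$ by rule (0). Rule (L) gives $\T=u[4]*\sR\sL\T_2*v[5,2]$, where $\T_2$ lies over
$$[2^i,3,r,4,2^j],\qquad i=n'-2-u,\quad j=n-1-v.$$
\begin{itemize}
\item If $j=0$, apply (3) to $[4,r,3,2^i]$. Case (a) gives $i=r-1$ and S2F.4. Case (b) gives $i=2$ and $r=4$ or $5$, that is, S2F.2 or S2F.3.
\item If $i,j\geq1$, the halves in (LR) must be $[2^{i-1},3,r]$ and $[4,2^{j-1}]$. So $i=r-2$ by (2) and $j=1$ by (1). This is S2F.5.
\item If $i=0$ and $j\geq1$, then (R) leads to $[r,4,2^{j-1}]$ or to $[2,r,4,2^{j-1}]$. For the first chain, (2) gives $j=r-1$ and S2F.6. For the second with $j=1$, (2) applied to $[4,r,2]$ gives $r=3$ and S2F.9. For the second with $j\geq2$, the halves are $[r]$ and $[4,2^{j-2}]$. So $r=4$ and $j=2$, which is S2F.1.\qedhere
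\end{itemize}
\end{proof}

\subsection{Classification theorem}

\begin{theorem}\label{classS}
Let $W$ be a small surface with $s$ FIBs, whose building block has $t$ long arms.
\begin{itemize}
\item[(1)] The T-chains of $W$ are those of one row of the table with $r=p_g+1+2s$, together with $s$ chains $[2,5]$ and some \emph{optional} Wahl chains. An optional chain is a $U_{k+2}$ for a long arm $A(n,k)$ of the row, or a $[4]$ if $s>0$.
\item[(2)] We have $K_W^2=p_g-2+s+t$.
\item[(3)] The total number $w$ of Wahl chains is at most $9p_g+12$.
\end{itemize}
Conversely, let $S\to\P^1$ be a minimal elliptic surface with a section and $p_g\geq2$. Choose $s$ FIBs and a block as in Proposition \ref{blocks} with $r=p_g+1+2s$. Suppose that $S$ has distinct fibers for the arms: an $I_n$ for each $A(n,k)$, and an $I_{i+1}$ for each $[2^i]$ with $i\geq1$. Then these data are realized by a small surface.
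\end{theorem}

\begin{proof}
(1) The arms $A(1,4)$ and $A(1,5)$ occur neither in Proposition \ref{blocks} nor as FIBs. In all other cases of Lemma \ref{fibers}, the train over the detached chain consists of copies of $U_{k+2}$, by Lemma \ref{short}(2). So (1) follows from Lemma \ref{fib} and Proposition \ref{blocks}.

(2) We use Proposition \ref{phi}, starting from $\Phi(S)=K_S\cdot\Gamma-1=p_g-2$. Over each of the $s+t$ complete fibers, exactly one blow-up in Lemma \ref{fibers} raises $\Phi$, and it does so by $1$. It is the blow-up of the triple point if there is one, and otherwise the blow-up whose exceptional curve is not in $C$. Every other center is a double point whose blow-up either adds its exceptional curve to $C_Y$ or raises $b_0$.

(3) We apply \eqref{count} to $B$. The section contributes $p_g-2+2s$ to $\sum(b_i-3)$, an arm $[2^i]$ contributes $-i$, and an arm $A(n,k)$ contributes $2-n$. A FIB $A(n,2)$ gives $n$ Wahl chains. Let $\epsilon$ be the number of Wahl chains detached from a complete fiber in Lemma \ref{fibers}. Then
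$$w=4-p_g+\sum_{\text{short arms}}i+\sum_{\text{complete fibers}}(n+\epsilon-2).$$
By Lemma \ref{fibers}, each summand is at most $m_F-1$, where $m_F$ is the number of components of the fiber concerned. Finally $\sum_F(m_F-1)\leq\rho(S)-2\leq h^{1,1}(S)-2=10p_g+8$.

For the converse, perform the prescribed cuts and blow-ups of nodes to obtain $X$. By \cite[Theorem 2.3]{A62}, the T-chains contract to a projective surface $W$. The divisor $H_X$ is $(p_g-1)F$ plus an effective divisor supported on $C$ and on $\pi$-exceptional curves, and $H_X\cdot F>0$. So it is nef and big as soon as it is nonnegative on the $\pi$-exceptional curves outside $C$. For the joints this holds by the definition of a train. The others are the last curves of the cuts. Such a curve meets $C$ twice, and we need the two log discrepancies to add up to at most $1$.

The cut at $\Gamma$ in a FIB joins $\Gamma$ to the first curve of $[2,5]$, whose log discrepancy is $\frac23$. Here $\Gamma^2\leq-r\leq-5$, so $\alpha_\Gamma\leq\frac13$ by the sum in Lemma \ref{discr}.

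The cut that creates $A(n,k)$ joins the first curve $\Theta$ of the arm to the last curve of a T-chain $T$. By the table and Lemma \ref{fib}, $T$ ends in exactly $k-2$ twos. Thus $T=\sR^{k-2}T'$ with $x(T')\geq\frac12$. So $x(T)\geq\frac1k$, and the last log discrepancy of $T$ is at most $1-\frac1k$. It remains to see that $\alpha_\Theta\leq\frac1k$. If $\Theta^2\leq-(k+2)$, this follows from the sum in Lemma \ref{discr}. Otherwise $\Theta^2=-(k+1)$, and $\Theta$ still meets $\Gamma$ on $X$. Then \eqref{rec} gives $(k+1)\alpha_\Theta\leq\alpha_\Gamma+1$, and the sum gives $(k-1)\alpha_\Theta+\alpha_\Gamma\leq1$. Adding these, we get $\alpha_\Theta\leq\frac1k$.
\end{proof}

\section{Classification of Horikawa surfaces with T-singularities}\label{s4}

\begin{theorem}\label{classH}
Let $K_W^2=2p_g-4$. Then $W$ is a Lee--Park example, or it is a small surface in one of the following families, with one family for each block.
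$$\begin{array}{l|c|c|c|l}
\text{block}&p_g&r&s&\text{optional chains}\\ \hline
\textup{S0F}&\geq3&3p_g-3&p_g-2&[4]\\
\textup{S1F.2}&\geq3&3p_g-5&p_g-3&U_{3p_g-3},\text{ and }[4]\text{ if }p_g\geq4\\
\textup{S1F.4}&\geq3&3p_g-5&p_g-3&[4]\\
\textup{S2F.3}&4&5&0&[4],\ [5,2]\\
\textup{S2F.4, S2F.5, S2F.6}&\geq4&3p_g-7&p_g-4&[4],\ [5,2]\\
\textup{S2F.7, S2F.8}&\geq4&3p_g-7&p_g-4&[4],\ [6,2,2]
\end{array}$$
In the small case, the T-chains of $W$ are those of the block in the table of Proposition \ref{blocks}, together with $s$ chains $[2,5]$ and at most $8p_g+15$ optional chains. Every family is nonempty for every $p_g$ shown.
\end{theorem}

\begin{proof}
By Corollary \ref{dichotomy} we may assume that $W$ is small, and $p_g\geq3$. By Theorem \ref{classS}(2), the equality $K_W^2=2p_g-4$ means that
$$s=p_g-2-t\geq0,\qquad r=3p_g-3-2t.$$
For $t=1$ we have $r\neq5$, which removes S1F.3. For $t=2$ we have $p_g\geq4$ and $r\geq5$, with $r=5$ only if $p_g=4$. This removes S2F.1, S2F.2 and S2F.9, and allows S2F.3 only for $p_g=4$. The remaining rows are the ones listed, and their T-chains tell them apart. At least $1+s\geq p_g-3$ Wahl chains are not optional, so the bound follows from Theorem \ref{classS}(3).

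For existence, let $a$ and $b$ be coprime binary forms of degrees $2(p_g+1)$ and $6(p_g+1)$, and consider the Weierstrass equation
$$y^2=z^3+az^2+b.$$
The cubic has a triple root at no point of $\P^1$. So the equation is minimal, all singular fibers have type $I_m$, and the minimal elliptic surface has $\chi(\O_S)=p_g+1$. The discriminant is a constant multiple of $b(4a^3+27b)$, so a root of $b$ of order $m$ gives a fiber $I_m$. We can therefore prescribe any fibers $I_{m_i}$ with $\sum m_i\leq6(p_g+1)$. Take the arms as in the table of Proposition \ref{blocks}, and take $A(1,2)$ for each FIB. This requires $\sum m_i\leq r+2+s\leq4p_g-3$, so the converse in Theorem \ref{classS} applies.
\end{proof}

\begin{remark}
Substituting the values of $r$ gives the lists of \cite[Theorem 4.3]{MNU24}. All the bounds stated there for the number of optional chains are larger than $8p_g+15$.
\end{remark}

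\section{Complex smoothings}\label{s5}

This section uses Corollaries \ref{low} and \ref{dichotomy}, and nothing from Sections \ref{s3} and \ref{s4}. Let $\W\to\D$ be a flat projective family over a smooth curve germ, with $K_\W$ $\Q$-Cartier and relatively ample. Assume that the general fiber is the canonical model of a Horikawa surface of geometric genus $p_g$, and that the special fiber $W_0$ has only T-singularities, not all Du Val. Let $W\to W_0$ resolve the Du Val points. We quote three results.
\begin{itemize}
\item[(H)] A Horikawa surface is regular, and its canonical map has degree $2$ onto its image. In the special component, with $K^2=8h\geq16$, the ruling of $\F_{2h+2}$ gives a pencil $|G|$ with $K\cdot G=2$ and $K\sim(3h+1)G+D$ for some $D\geq0$ \cite{H76}.
\item[(B)] The tricanonical map of a minimal surface of general type with $K^2\geq3$ is birational \cite{B73}.
\item[(E)] After a base change, a fiberwise involution of $\W$ over $\D\setminus\{0\}$ extends to $\W$. This follows from the separatedness of the KSBA moduli space; see \cite[Section 2.4]{FPRR22}.
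\end{itemize}

\begin{theorem}\label{smooth}
If $p_g\geq4$, then $W$ is a Lee--Park example. If $K^2=8h\geq16$, then the general fiber is not in the special component.
\end{theorem}

\begin{proof}
We have $K_W^2=2p_g-4$, and $p_g(W)\geq p_g$ by semicontinuity. Corollary \ref{low} gives $q(W)=0$, so $p_g(W)=p_g$ because $\chi(\O)$ is constant. By Corollary \ref{dichotomy}, the first claim follows once we show that $W$ is not small.

Let $\sigma$ be the canonical involution, extended to $\W$ by (E). The $\O_{\D,0}$-module $M_m=H^0(\W,mK_{\W/\D})$ is free, and its reduction at $0$ embeds equivariantly in $H^0(W_0,mK_{W_0})$. On $M_1$ the involution acts by a scalar, and on $M_3$ it has both eigenvalues by (B). Hence $\sigma$ acts by a scalar on $H^0(K_W)$, but not on $H^0(3K_W)$.

Suppose that $W$ is small. The canonical map of $X$ is the elliptic fibration, so $\sigma$ preserves each fiber. It also preserves $\Gamma$, the only horizontal curve in $C$. On a general fiber $F$, with origin $O=\Gamma\cap F$, it therefore acts as $\pm1$. Let $0\neq\omega\in H^0(K_X)$ and let
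$$\theta\in H^0(3K_W)=H^0(X,3K_X+\lfloor3\Delta\rfloor).$$
Since $\lfloor3\Delta\rfloor\leq2C$, the function $\theta/\omega^3$ restricts to an element of $H^0(F,\O_F(2O))$. All such functions are even. So $\sigma$ acts on every $\theta$ by the same scalar as on $\omega^3$, a contradiction.

Now suppose that the general fiber is in the special component. Then $p_g=4h+2$, and $X=S$ by the first part. After a base change, we can take limits in (H). We get a pencil of Weil divisors $G_0$ on $W_0$ and a divisor $D_0\geq0$ with
$$K_{W_0}\cdot G_0=2,\qquad K_{W_0}\sim(3h+1)G_0+D_0 .$$
Every effective canonical divisor on $W_0$ is the image of a sum of $4h+1$ fibers of $S$. So $G_0$ is vertical, and its moving part is a single fiber because $2(3h+1)>4h+1$. Write $G_0=F+Z$ with $Z$ fixed. Then $(3h+1)Z$ is contained in the image of a sum of $h$ fibers. Hence every component of $Z$ has multiplicity at least $4$ in its fiber.

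We have $K_{W_0}\cdot F=\Delta\cdot F<2$, so some component of $Z$ has positive canonical degree. On $S$ this component meets one of the two Wahl chains. Being multiple, it misses the sections. So its fiber, which has type $II^*$ or $III^*$, contains the tail $[2^{4h-1}]$ of that chain. The tail starts at a component of multiplicity one. It avoids the component met by the other section, which also has multiplicity one. A fiber $II^*$ has only one such component. In a fiber $III^*$ such a tail has at most $6$ curves, whereas $4h-1\geq7$. This is a contradiction.
\end{proof}

\begin{remark}
For $p_g=3$ the tricanonical map is not birational, and some small surfaces in the family S1F.4 do have smoothings \cite{ESU24}.
\end{remark}

\end{document}
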